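# Multiloop Amplitudes of Light-cone Gauge Superstring Field Theory: Surfaces with Boundaries and Crosscaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the equivalence of light-cone gauge and covariant superstring amplitudes from closed oriented strings to open and unoriented strings, including the type I theory. The worldsheet may have any topology and spin structure, and the external lines may be open or closed strings in any sector. The contact term divergences are regularized by a linear dilaton. With the same infrared cutoff on both sides, the limit in which this regulator is removed exists and equals the covariant integral over supermoduli space, without counterterms. For open string tree amplitudes no cutoff is needed. Individual classes of diagrams do leave finite contact terms. These cancel in the sum because of an identity of Bernstein–Sato type.

## 1 Introduction

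Light-cone gauge string field theory contains only physical degrees of freedom and finitely many vertices. Its agreement with covariant perturbation theory, however, has to be proved. This was done for closed bosonic strings in [1]. For closed superstrings, the integrands were compared in [2, 3]. The integrals themselves diverge where the supercurrents inserted at the interaction points collide [4, 5].

Baba, Ishibashi and Murakami proposed to treat these contact term divergences by dimensional regularization [6], which can be realized by a linear dilaton [7]. Ishibashi and Murakami applied it to multiloop amplitudes with (NS,NS) external lines, first for even spin structures [8] and then for odd ones [9]. Ishibashi included Ramond external lines in [10]. These papers identify the limit of the regularized amplitude with the Sen–Witten amplitude [11], provided that the latter exists. They all concern closed oriented worldsheets.

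Less is known for open superstrings. Greensite and Klinkhamer found divergences already at tree level and constructed quartic counterterms [4]. Recently Ando, Fujii, Kunitomo and Totsuka-Yoshinaka [12], building on work on the bosonic string (see [13]), proposed a light-cone theory with stubs and infinitely many vertices. They showed that its massless four-Ramond vertex is finite and argued that the higher vertices are finite too. We know of no all-order result for the ordinary open superstring vertices.

In this paper we prove the equivalence for worldsheets with any number of handles, boundaries and crosscaps, in all sectors and for all spin structures. There are two steps. First we lift the covariant integral to the space of super Riemann surfaces equipped with a classical solution for $X^+$. On this space the fermion zero modes need no special treatment, and the regulator is a power of the Jacobian of the light-cone moduli. We then prove an algebraic identity for that power, which controls collisions of any number of interaction points, in the interior or on the boundary.

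The first step uses the standard operator formalism of worldsheet field theory, and the second is a mathematical proof. At loop level we keep a cutoff on degenerating surfaces, and we do not study its removal.

Section 2 sets up the amplitudes and explains what is new on a boundary. Section 3 states and derives the result, and section 4 discusses its scope. The appendices contain the normal forms, the determinants and the proof of the identity.

## 2 Light-cone gauge superstring field theory

### 2.1 Light-cone diagrams

We consider type II or type I strings in ten flat dimensions. D-branes and orientifold planes, if present, extend along $X^\pm$ and $X^1$.

Let $\Sigma$ be a compact connected worldsheet with Euler number $\chi$. Let $\hat\Sigma$ be its complex double, with antiholomorphic involution $\iota$, so that $\Sigma=\hat\Sigma/\iota$. If $\Sigma$ is closed and oriented, $\hat\Sigma$ has two components. Left and right movers combine into holomorphic fields on $\hat\Sigma$. The spin structure on $\hat\Sigma$ is arbitrary and need not be invariant under $\iota$.

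An open string gives one puncture on $\hat\Sigma$ and a closed string gives two. Each of these punctures $Z_r$ ($r=1,\dots,\hat N$) is of NS or R type. It carries a length parameter $\alpha_r\neq0$ proportional to $p^+$, and $\sum_r\alpha_r=0$. Up to a constant, there is a unique real $\iota$-invariant harmonic function $\tau$ with

$$
\tau=\alpha_r\ln|z-Z_r|+O(1)\qquad(z\to Z_r). \tag{2.1}
$$

It is the light-cone time, and $d\rho=2\partial\tau$ defines the Mandelstam coordinate $\rho$. The interaction points $z_I$ are the zeros of $d\rho$ on $\hat\Sigma$. Their number is

$$
m=\hat N-2\chi, \tag{2.2}
$$

which we assume to be positive.

A simple zero on the boundary is a three-open-string vertex or an open-closed transition. A conjugate pair of simple zeros is one of the vertices at which strings reconnect at an interior point [14]. The moduli $T$ of the diagram are its time intervals, twists, internal string lengths and reconnection positions. They are linear in the integrals of $d\rho$ along cycles and between zeros, and we denote their Lebesgue measure by $[dT]$.

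### 2.2 Dimensional regularization

Following [7], we turn on the dilaton $\Phi=-iQX^1$, with Neumann conditions for $X^1$. The transverse theory then has central charge $12(1-Q^2)$. The Feynman integrand is

$$
C\,e^{-\frac12(1-Q^2)\Gamma}\Big\langle\prod_{I=1}^m\big(\partial^2\rho(z_I)\big)^{-3/4}T_F(z_I)\prod_rV_r^{\rm LC}\Big\rangle_Q . \tag{2.3}
$$

Here $T_F$ is the transverse supercurrent [15], and $\Gamma$ is the Liouville action relating $|d\rho|^2$ to the smooth metric used in the correlator. The constant $C$ contains the couplings and phases of the vertices. Its value at $Q=0$ is fixed in (3.5), and its continuation to $Q\ne0$ may be any holomorphic one.

The mass shell and momentum conservation conditions depend on $Q$. We keep the $\alpha_r$ fixed and let the other momenta be holomorphic in $Q$, on a connected neighborhood of the real axis. We omit the momentum conserving delta functions. We also omit the Chan–Paton factors and the sum over spin structures, which are common to both formalisms.

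It is convenient to generate the supercurrents by odd moduli $\xi_I$ [2, 3]. Around $z_I$ we glue in a superdisc with superconformal coordinates $(w,\theta)$ by

$$
\rho_s=\rho_I+\tfrac12w^2+\theta\xi_I , \tag{2.4}
$$

where $\rho_s$ is the even coordinate of the flat region. The term $\theta\xi_I$ is generated by $\xi_IG_{-3/2}$. It therefore inserts $\xi_IT_F(w=0)$, which is proportional to $\xi_I(\partial^2\rho)^{-3/4}T_F(z_I)$. Thus (2.3) is the integral over the $\xi_I$ of $C\mathcal Z^{\rm LC}_Q(T,\xi)$, where $\mathcal Z_Q^{\rm LC}$ is the transverse correlator on the resulting super Riemann surface.

Let $\mathfrak M$ be the integration cycle in supermoduli space and $F^{\rm cov}$ the covariant integrand in the critical theory [16]. Let $\varphi$ be any smooth even function on $\mathfrak M$ with compact support. We compare

$$
A^{\rm LC}_\varphi(Q)=\int[dT|d\xi]\;C\,\varphi\,\mathcal Z^{\rm LC}_Q,
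\qquad
A^{\rm cov}_\varphi=\int_{\mathfrak M}\varphi\,F^{\rm cov}. \tag{2.5}
$$

If $\varphi=1$ except near degenerate surfaces, it is an infrared cutoff, and the first integrand is exactly (2.3) outside the cutoff region. The cutoff does not remove collisions of interaction points, since these occur on smooth surfaces.

### 2.3 The problems with boundaries

The comparison of integrands in [8, 9, 10] rests on bosonization formulas for closed surfaces. It also needs a separate choice of pictures for odd spin structures and for Ramond lines. We will have to replace this calculation.

A more serious problem concerns the limit $Q\to0$. A collision on the boundary is described by

$$
\rho=\tfrac13w^3-sw,\qquad s\in\mathbb R. \tag{2.6}
$$

For $s>0$ there are two boundary vertices, and for $s<0$ there is one interior vertex. Collisions thus form walls of real codimension one between different classes of diagrams.

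Near the wall, (2.3) behaves as $ds\,|s|^{\epsilon-2}$ with $\epsilon=Q^2/4$. There is no angular integration to remove any of the singular terms. Moreover, a term that vanishes pointwise at $Q=0$ can survive integration:

$$
\int_0^1ds\;\epsilon\,s^{\epsilon-1}=1. \tag{2.7}
$$

We will see that such terms do occur. Equality of the integrands at $Q=0$ is therefore not enough to prove equality of the amplitudes.

## 3 Surfaces with boundaries and crosscaps

Our result is the following. *Fix any topology, spin structure and physical external states with $p^+\neq0$, and any $\varphi$ as above. The integral $A^{\rm LC}_\varphi(Q)$ converges for large $\operatorname{Re}Q^2$. It continues meromorphically to $\operatorname{Re}Q^2>-\delta$ for some $\delta>0$, is regular at $Q=0$, and satisfies*

$$
\lim_{Q\to0}A^{\rm LC}_\varphi(Q)=A^{\rm cov}_\varphi . \tag{3.1}
$$

### 3.1 Multiloop amplitudes

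In $F^{\rm cov}$ we use DDF vertex operators in the pictures $-1$ and $-\frac12$. They contain the superfield $\mathcal X^-$ only through $e^{-ip^+\mathcal X^-}$. Integrating over $\mathcal X^-$ therefore restricts $\mathcal X^+$ to solutions of its field equation with sources. These have the form

$$
\mathcal X^+=-\tfrac i2\big(\rho_s(\mathbf z)+\rho_s(\tilde{\mathbf z})\big),
\qquad
\oint_\gamma d\rho_s+\oint_{\iota\gamma}d\rho_s=0 . \tag{3.2}
$$

Here $\mathbf z$ and $\tilde{\mathbf z}$ are the two lifts of a point to the double. The superfield $\rho_s$ is holomorphic and multivalued, with residues $\alpha_r$ for $d\rho_s$. The condition on all cycles $\gamma$ makes $\mathcal X^+$ single-valued.

Let $\mathcal H$ be the space of pairs consisting of a point of $\mathfrak M$ and a solution $d\rho_s$. Since (2.1) has a unique solution, $\mathcal H$ and $\mathfrak M$ have the same reduced space. Their odd directions can differ.

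We show in appendix A that superconformal coordinates can be chosen so that $\rho_s=\alpha_r\ln w$ near a puncture. Near a point of $\mathcal H$ at which $d\rho$ has a zero of order $k$, they can be chosen around that zero so that

$$
\rho_s=\frac{w^{k+1}}{k+1}+\sum_{j=0}^{k-1}(a_j+\theta\eta_j)\,w^j . \tag{3.3}
$$

We call this group of $k$ zeros a *cluster*. On the boundary an overall sign may be needed in (3.3), but it plays no role.

The parameters $a_j,\eta_j$ of all clusters and the periods, modulo constant shifts of $\rho_s$, are local coordinates $(t|\eta)$ on $\mathcal H$. Hence $\mathcal H$ is smooth, of dimension $(m-\chi\,|\,m)$, for every spin structure. For a boundary cluster, $a_1,\dots,a_{k-1}$ are real. Interior clusters come in pairs, with conjugate $a_j$ and independent $\eta_j$. When all zeros are simple, these coordinates are the light-cone moduli $(T|\xi)$.

The DDF operators are the modes of the transverse fields in the chart $w=e^{\rho_s/\alpha_r}$. On a solution (3.2), the vertex operators therefore reduce to $V_r^{\rm LC}$. This includes Ramond states, whose dependence on the zero mode $\psi_0^+$ is fixed by $G_0=0$ to be that of the same change of chart. We obtain

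$$
A^{\rm cov}_\varphi=\int_{\mathcal H}\varphi\,\mu\,\mathcal Z_0, \tag{3.4}
$$

where $\mathcal Z_0$ is the transverse correlator and $\mu$ is the density produced by the longitudinal fields and the ghosts.

The two factors have central charges $12$ and $-12$, so each depends on a Weyl frame. We specify a frame by cutting out caps around the punctures and zeros. We use the chart $w$ on each cap and the flat chart $\rho_s$ outside. Two choices will be needed:

- The *light-cone frame* has one cap for each simple zero. It is the frame of $\mathcal Z^{\rm LC}_Q$.
- A *cluster frame* has one cap for each cluster. It stays regular when the zeros in a cap collide. The transverse correlator $\mathcal Z_Q$ in this frame is smooth in $(t|\eta)$ and holomorphic in $Q$.

In appendix B we show that the longitudinal and ghost determinants cancel up to factors localized in the caps. In the two frames, the result is

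$$
\mu^{\rm LC}=C\,[dT|d\xi],\qquad \mu=u\,[dt|d\eta]. \tag{3.5}
$$

The function $u$ is smooth and invertible, also at collisions. The factor $C$ is a product of constants attached to the interaction points, the external lines and the topology. It fixes the light-cone couplings at $Q=0$.

Equations (3.4) and (3.5) prove that the two integrands agree at $Q=0$, away from collisions. They also explain the problem met in [9]. For an odd spin structure and NS external lines, the zero modes of $\psi^+$ and $\psi^-$ give the kernel and cokernel of the differential of $\mathcal H\to\mathfrak M$. The $\xi_I$ are then not coordinates on $\mathfrak M$, but they are still coordinates on $\mathcal H$. The same is true on loci with additional zero modes.

### 3.2 Dimensional regularization

The two frames are related by the super Weyl anomaly, which depends on the theory only through its central charge:

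$$
\mathcal Z^{\rm LC}_Q=e^{-(1-Q^2)\Gamma_s}\mathcal Z_Q,\qquad \mu^{\rm LC}=e^{\Gamma_s}\mu . \tag{3.6}
$$

Comparison with (3.5) determines the anomaly:

$$
e^{\Gamma_s}=\frac{CJ}{u},\qquad J=\operatorname{Ber}\frac{\partial(T|\xi)}{\partial(t|\eta)} . \tag{3.7}
$$

The regularized integrand is thus a smooth density times the power $Q^2$ of the Jacobian of the light-cone moduli.

Up to a constant, $J$ is a product of one factor $J_k$ for each cluster on $\hat\Sigma$. Write (3.3) as $\rho_s=p(w)+\theta\eta(w)$. Appendix A gives

$$
J_k^4=\Delta_k\,e^{n_k},\qquad \Delta_k=\prod_{p'(z_I)=0}p''(z_I). \tag{3.8}
$$

Up to sign, $\Delta_k$ is the discriminant of $p'$. The function $n_k$ is nilpotent, and it is a polynomial in $a_j$, $\eta_j$ and $\Delta_k^{-1}$.

Let $\Delta=\prod\Delta_k$ and $n=\sum n_k$, taken over all clusters on $\hat\Sigma$. By a partition of unity on $\mathcal H$, it suffices to consider a function $\varphi$ supported in one coordinate box. The locus $\Delta=0$ divides the box into finitely many chambers $U$. Since $e^{\Gamma_s}$ has positive body, (3.5)–(3.8) give

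$$
A^{\rm LC}_\varphi(Q)=\sum_U\kappa_U(Q)\int_U[dt|d\eta]\;g_Q\,|\Delta|^\epsilon e^{\epsilon n},
\qquad \epsilon=\frac{Q^2}4 . \tag{3.9}
$$

Here $g_Q=\varphi\,u\,|u|^{-Q^2}\mathcal Z_Q$ is smooth and compactly supported, and $|u|$ means $u$ divided by the phase of its body. The constants $\kappa_U(Q)$ are holomorphic, with $\kappa_U(0)=1$.

All singularities of $n$ and of the change of variables are bounded by powers of $|\Delta|^{-1}$. For large $\operatorname{Re}\epsilon$, the integral therefore converges, and the change of variables produces no surface terms.

The main step is the following identity, proved in appendix C. *For every $k$ there is a differential operator $D_\epsilon$ in $a_1,\dots,a_{k-1}$ such that*

$$
\Delta_k^\epsilon\,e^{\epsilon n_k}=D_\epsilon\,\Delta_k^\epsilon . \tag{3.10}
$$

*Its coefficients are polynomial in $a_j,\eta_j$, rational in $\epsilon$, and regular at $\epsilon=0$.*

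Setting $\epsilon=0$ gives $D_01=1$ for $\Delta_k\ne0$. The coefficients are polynomials, so $D_01=1$ everywhere.

Let $\mathbf D_\epsilon$ be the product of these operators over the clusters. They act on different variables; a pair of interior clusters gives one operator in $a_j$ and one in $\bar a_j$. Locally in a chamber, $|\Delta|^\epsilon$ is a constant multiple of $\prod\Delta_k^\epsilon$. Hence $|\Delta|^\epsilon e^{\epsilon n}=\mathbf D_\epsilon|\Delta|^\epsilon$.

For large $\operatorname{Re}\epsilon$ we can integrate by parts in each chamber:

$$
A^{\rm LC}_\varphi(Q)=\sum_U\kappa_U(Q)\int_U[dt|d\eta]\;\big(\mathbf D^{\,t}_\epsilon g_Q\big)\,|\Delta|^\epsilon , \tag{3.11}
$$

where $\mathbf D^{\,t}_\epsilon$ is the transpose. A sufficiently small negative power of $|\Delta|$ is locally integrable. So (3.11) is the required meromorphic continuation, and every term in it is regular at $Q=0$.

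At $Q=0$ the weights $\kappa_U$ and $|\Delta|^\epsilon$ equal one, and the chambers fill the box. Therefore

$$
A^{\rm LC}_\varphi(0)=\int[dt|d\eta]\,\mathbf D_0^{\,t}g_0
=\int[dt|d\eta]\,g_0\,\mathbf D_01
=\int_{\mathcal H}\varphi\,\mu\,\mathcal Z_0 . \tag{3.12}
$$

By (3.4), this proves (3.1). Since each chamber is regular separately, the answer does not depend on how the couplings are continued to $Q\neq0$.

The case $k=2$ shows the mechanism explicitly. For the model (2.6), appendix A gives $n_2=\frac32\eta_0\eta_1/s^2$, so that

$$
D_\epsilon=1+\frac{3\,\eta_0\eta_1}{2(\epsilon-1)}\,\partial_s^2 . \tag{3.13}
$$

With $\Theta$ the step function, the two chambers have the limits

$$
\lim_{\epsilon\to0}\Theta(\pm s)\,|s|^\epsilon e^{\epsilon n_2}
=\Theta(\pm s)\mp\tfrac32\,\eta_0\eta_1\,\delta'(s). \tag{3.14}
$$

The diagrams with two boundary vertices thus leave a finite contact term. It is cancelled by the diagrams with one interior vertex.

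The same example gives an independent check of (3.5) and (3.7). The super Liouville action was computed directly for closed surfaces; see eq. (6.10) of [10]. For our model, the only nonvanishing nilpotent term there that is attached to a zero is

$$
-\frac34\,\frac{(p''')^2}{(p'')^4}\,\eta'\eta\,(z_I).
$$

Its sum over $z_I=\pm\sqrt s$ is $\frac38\eta_0\eta_1/s^2$. This equals $n_2/4$, as (3.7) requires.

### 3.3 Tree amplitudes

For a disc with only open string external lines, the cutoff can be removed. Assume that no proper subsum of the $\alpha_r$ vanishes and that no internal channel is on shell at $Q=0$.

When punctures collide, $d\rho$ has a nonzero residue at the resulting node $e$. No zero approaches the node, and the neck is a flat strip of length $T_e\to\infty$. The cluster coordinates therefore extend to the compactified moduli space, with $q_e=e^{-T_e/|\alpha_e|}$ as gluing parameters. Neither $u$ nor $J$ depends on $T_e$. The strip propagators give

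$$
\mathcal Z_Q=\prod_eq_e^{h_e(Q)}\times\big(\text{a smooth function of }q_e^{1/2}\text{ and the other coordinates}\big), \tag{3.15}
$$

where $h_e$ is the kinetic operator of the lowest state in the channel.

In both formalisms, the $q_e$ integrals are defined by continuation in the exponents. To implement this, take $\varphi=\prod_ex_e^{\lambda_e}$, where $x_e$ is a defining function of the face $q_e=0$, and continue from large $\lambda_e$ to zero.

Performing the $q_e$ integrals first leaves a smooth function of the other coordinates. It is meromorphic in $(\lambda,Q)$, with poles only at $h_e+\lambda_e\in-\frac12\mathbb Z_{\ge0}$ for the levels that propagate. By assumption it is regular at $\lambda=Q=0$, and (3.11) and (3.12) apply to it unchanged.

Hence *all open superstring tree amplitudes, with any number of NS and R external lines, are reproduced in the limit $Q\to0$ by the ordinary cubic and quartic vertices, without counterterms.*

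## 4 Conclusions and discussions

We have shown that dimensional regularization removes the contact term divergences of light-cone gauge superstring field theory on every worldsheet, and that the result is the covariant amplitude. For closed oriented surfaces, (3.1) is a version of the results of [8, 9, 10] with an explicit infrared cutoff. In that case the supermoduli integral is related to the prescription of [11] by [17]. For surfaces with boundaries or crosscaps, the result is new to our knowledge.

The transverse theory entered only through its superconformal symmetry and its central charge. The derivation therefore also covers compactifications in which $X^\pm$ and $X^1$ remain flat directions along the branes.

At loop level, (3.1) holds for every cutoff. Whenever the covariant amplitude exists as a limit $\varphi\to1$, possibly after a sum over topologies, the light-cone amplitude exists and has the same value, provided that $Q\to0$ is taken first. We have not shown that the two limits can be exchanged. That question involves tadpoles, mass renormalization and the conditionally convergent integrals mentioned in [9], and it remains open here. Dirichlet conditions on $X^\pm$, needed for D-instantons, are also outside our treatment.

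## A Normal forms and light-cone moduli

A superconformal vector field has the form

$$
v=f\partial_w+\tfrac12f'\theta\partial_\theta+g(\partial_\theta-\theta\partial_w),
$$

with $f(w)$ even and $g(w)$ odd. It acts on $\rho_s=p+\theta\eta$ by

$$
\delta p=fp'+g\eta,\qquad \delta\eta=gp'+f\eta'+\tfrac12f'\eta . \tag{A.1}
$$

Modulo nilpotent terms, the map $L:v\mapsto v\rho_s$ is multiplication of $(f,g)$ by $p'$. There are three cases.

- **Away from zeros and punctures**, $L$ is bijective. The functions $\rho_s$ and $\vartheta=D\rho_s/\sqrt{\partial\rho_s}$, with $D=\partial_\theta+\theta\partial_w$, form a superconformal chart. Its transition functions are $\rho_s\to\rho_s+\text{const}$ and $\vartheta\to\pm\vartheta$.
- **At a puncture**, $L$ is also bijective onto the holomorphic superfunctions. At an NS puncture, $f$ and $g$ vanish while $p'$ has a simple pole. At an R puncture, $\partial_w$ is replaced by $w\partial_w$, the functions $f,g$ are regular, and $wp'\to\alpha_r$. So the regular part of $\rho_s$ can be removed, leaving $\alpha_r\ln w$.
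- **Near a zero of order $k$**, $L$ is injective. By Weierstrass division, $w^j$ and $\theta w^j$ with $0\le j<k$ span a complement of its image.

In the last case, the versal unfolding of $w^{k+1}$ brings the body of $p$ to the form in (3.3). The division then removes all other terms, order by order in the nilpotent parameters. Since the decomposition is direct, the chart is unique up to a finite group of rotations.

A point of $\mathcal H$ is thus built from model caps and a flat surface. Conversely, nearby values of the cap parameters and periods determine a nearby point, by changing the models and the constants in the flat transition functions. This is the usual construction of period coordinates.

Let $b_i$ be the Betti numbers of $\Sigma$. Condition (3.2) leaves $b_1$ periods, and there are $1+b_2$ constant shifts. The even dimension is therefore $m+b_1-1-b_2=m-\chi$, and the odd dimension is $m$.

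At a simple zero $z_I$ of $p'$, the parameters in (2.4) are

$$
\rho_I=p+\frac{\eta\eta'}{p''},\qquad
\xi_I=\frac{\eta}{(p'')^{1/4}}\Big(1+\frac{\eta'\eta''}{4(p'')^2}\Big), \tag{A.2}
$$

evaluated at $z_I$. Indeed, these expressions are invariant under (A.1), with $\delta z_I=-\delta p'/p''$, and they take the stated values on (2.4). They are the supersheet moduli of [2, 3].

Now let $J_k$ be the Berezinian of $(a_j|\eta_j)\mapsto(\rho_I|\xi_I)$. At $\eta=0$, its even block is $z_I^j$ and its odd block is $p''(z_I)^{-1/4}z_I^j$. The Vandermonde determinants cancel, so the body of $J_k^4$ is $\Delta_k$.

By (A.2), $J_k^4/\Delta_k$ is a polynomial in $z_I$, $(z_I-z_J)^{-1}$ and $\eta_j$, and it is symmetric in the roots. It is therefore a polynomial in $a_j$, $\Delta_k^{-1}$ and $\eta_j$. This proves (3.8).

For $k=2$, put $p=\frac13w^3-sw+a_0$, $r=\sqrt s$ and $x=\eta_0\eta_1/s^2$. Then $\rho_++\rho_-=2a_0$, and

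$$
T=\rho_--\rho_+=\tfrac43r^3-\frac{\eta_0\eta_1}{r},\qquad
\xi_\pm=\frac{\eta_0\pm r\eta_1}{(\pm2r)^{1/4}} . \tag{A.3}
$$

Changing $s$ to $T$ at fixed $\eta$ gives the factor $2r(1+x/4)$. In $\xi_\pm$ we may replace $r$ by $r_0=(3T/4)^{1/3}=r(1-x/4)$, because cubic terms in $\eta$ vanish. Changing $\eta$ to $\xi$ at fixed $T$ then gives a constant times $r_0^{-1/2}$. Hence

$$
J_2\propto s^{1/4}\big(1+\tfrac38x\big),\qquad n_2=\tfrac32\,\frac{\eta_0\eta_1}{s^2}. \tag{A.4}
$$

Finally, consider a value of $a$ at which $p'$ has $\ell$ double roots and otherwise simple ones. The normal form parameters at its distinct roots are again local coordinates. To see this, note that the differential of this change of coordinates restricts polynomials of degree less than $k$ to the zeros of $p'$, counted with multiplicity. It is bijective by the Chinese remainder theorem. The chain rule then gives

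$$
J_k=(\text{holomorphic and invertible})\times\prod_{j=1}^{\ell}J_2^{(j)} . \tag{A.5}
$$

## B Longitudinal variables and ghosts

We derive (3.5) in the operator formalism [18]. Each of the two systems contains a Lagrange multiplier. The antighosts force the ghosts to be a holomorphic superconformal vector field preserving the punctures. The field $\mathcal X^-$ forces the fluctuation $\delta\mathcal X^+$ to solve its field equation. Call the two sheaves of solutions $\mathcal A$ and $\mathcal S$.

For either system, the state assigned to a piece of the surface is a delta function supported on the boundary values of solutions. The variation of its normalization is fixed by the Ward identities. Sewing produces the Berezinian of the *jump map*, which sends solutions on the pieces to their mismatch on the cuts. The ghosts have reversed statistics, so the two Berezinians appear with opposite powers.

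The zero modes must be treated together. A deformation of the surface is a regluing by a vector field $v$ on the cuts. The delta function for $\mathcal X^+$ requires the jump of $\delta\mathcal X^+$ to be $v\mathcal X^+$. The solutions $(v,\delta\mathcal X^+)$, modulo reparametrizations of the pieces and the constant mode of $\mathcal X^+$, form the tangent space of $\mathcal H$. The ratio of the two Berezinians is a volume element on this space, and this is $\mu$. Neither system has to be free of zero modes by itself.

Let $\mathcal O$ be the sheaf of holomorphic superfunctions on the double. Regarding all sheaves as sheaves on $\Sigma$, we have two exact sequences:

$$
0\to\mathcal A\xrightarrow{\,L\,}\mathcal O\to\mathcal J\to0,
\qquad
0\to\mathcal K\to\mathcal O\to\mathcal S\to0 . \tag{B.1}
$$

By appendix A, $\mathcal J$ is supported at the zeros. On a cluster it has the basis $w^j,\theta w^j$ with $j<k$. The second sequence is the chiral splitting (3.2), and $\mathcal K$ consists of the locally constant functions that are odd under $\iota$.

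Berezinians are multiplicative in exact sequences, so $\mathcal O$ cancels between the two systems. Comparing determinants by means of a meromorphic section is also the idea behind Voronov's formula for the superstring measure [19]. It remains to compare the normalizations of the states, piece by piece.

**The flat region.** In the chart $(\rho_s,\vartheta)$, the map $L$ identifies $(c,\gamma)$ with the chiral parts of $(\delta X^+,\psi^+)$, with constant coefficients. The two systems are then the same first-order system with opposite statistics.

This region has no odd moduli. Its dependence on the even moduli is generated by contour integrals $\int d\rho\,T(\rho)$ of the stress tensor along closed contours, or along contours ending on the caps. The ghost stress tensor has weights $(2,-1)$ and $(\frac32,-\frac12)$. It differs from the one with weights $(1,0)$ and $(\frac12,\frac12)$ by a total derivative of $bc+\beta\gamma$. This familiar twist (see, for example, [12, 13]) contributes nothing on closed contours, and only end-point terms otherwise, which we assign to the caps. The contributions of the flat region therefore cancel for all values of the periods.

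**The caps.** We include in each cap the map that glues it to the flat chart. At a puncture, $L$ is bijective and the cap depends only on $\alpha_r$. It gives a factor that is absorbed in the normalization of the external state.

On a cluster cap, the basis of $\mathcal J$ consists of $\partial\rho_s/\partial a_j$ and $\partial\rho_s/\partial\eta_j$. The cap therefore gives

$$
h_k(a,\eta)\,[da_0\cdots da_{k-1}|d\eta_0\cdots d\eta_{k-1}] . \tag{B.2}
$$

The even function $h_k$ is smooth and invertible, because $L$ has constant kernel and cokernel dimensions for all $a$, including $\Delta_k=0$. It is independent of $a_0$, since shifting $\rho_s$ does not change the cap. The systems are chiral, so an interior cap gives a product of two such factors.

For $k=1$, the function $h_1$ depends only on the single odd variable $\xi_I$. An even function of one odd variable is constant.

**The constant sheaf.** The sheaf $\mathcal K$ is the orientation sheaf of the interior of $\Sigma$, extended by zero to the boundary. Poincaré–Lefschetz duality gives $H^i(\Sigma,\mathcal K)=H_{2-i}(\Sigma,\mathbb C)$. Its jump map is an integer matrix and is independent of the moduli. The three groups contribute as follows.

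- $H^1$ gives the periods, with a constant multiple of Lebesgue measure.
- $H^2$ is the constant mode of $X^-$, which imposes conservation of $p^+$.
- $H^0$ is nonzero only for closed oriented $\Sigma$. It removes the shift of $\rho_s$ that leaves $\mathcal X^+$ unchanged.

The remaining overall shift of $\mathcal X^+$ imposes conservation of $p^-$.

Multiplying these factors gives $\mu=u\,[dt|d\eta]$, with $u$ a constant times $\prod h_k$. In the light-cone frame every $k$ equals one, so $u$ is constant. This proves both statements in (3.5).

## C A proof of (3.10)

We drop the subscript $k$ and assume $k\ge2$. Let $W\cong\mathbb C^{k-1}$ be the space of monic polynomials $p'$ of degree $k$ whose roots sum to zero. Let $W_3\subset W$ be the set of those with a root of multiplicity at least three.

Let $\mathcal D$ be the ring of polynomial differential operators on $W$, and $R$ the ring of rational functions of $\epsilon$ that are regular at zero. Put

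$$
M=R\otimes\mathbb C[a,\Delta^{-1}]\,\Delta^\epsilon,\qquad
M_0=(R\otimes\mathcal D)\,\Delta^\epsilon\subset M . \tag{C.1}
$$

Let $F\in M$ be any coefficient in the expansion of $\Delta^\epsilon e^{\epsilon n}$ in the $\eta_j$. We must show that $F\in M_0$.

We use three standard results.

1. **Bernstein's equation** [20]. There are a nonzero polynomial $b(\epsilon)$ and an operator $P(\epsilon)\in\mathcal D[\epsilon]$ with $P(\epsilon)\Delta^{\epsilon+1}=b(\epsilon)\Delta^\epsilon$.
2. **The Riemann–Hilbert correspondence** [21]. The $\mathcal D$-module $\mathbb C[a,\Delta^{-1}]$ is regular holonomic and has finite length. Its composition factors have the same supports as those of the perverse sheaf $j_!\mathbb C[k-1]$, where $j$ is the inclusion of $\{\Delta\ne0\}$.
3. **Finite direct images** [21]. If $\nu:Y\to W$ is finite and $Y$ is smooth and irreducible, then $\nu_*\mathbb C[\dim Y]$ is a direct sum of simple perverse sheaves, each with support $\nu(Y)$.

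**Step 1. The class of $F$ in $M/M_0$ is supported in $W_3$.**

At a point outside $W_3$ there are $\ell$ double roots, and all other roots are simple. If $\ell=0$, then $e^{\epsilon n}$ is holomorphic there and there is nothing to show.

Otherwise, (A.4) and (A.5) give local holomorphic coordinates, including $s_1,\dots,s_\ell$, in which

$$
\Delta=s_1\cdots s_\ell,\qquad n=n^{(0)}+\sum_{j=1}^{\ell}n^{(j)} .
$$

Here $n^{(0)}$ is holomorphic and $n^{(j)}$ has poles only on $s_j=0$. All these functions are nilpotent. Thus $e^{\epsilon n^{(j)}}-1$ is a finite sum of terms $\epsilon\,h\,s_j^{-i}$, with $h$ holomorphic and polynomial in $\epsilon$. For $i\geq1$,

$$
\epsilon\,s^{\epsilon-i}=\frac{\partial_s^{\,i}s^\epsilon}{(\epsilon-1)\cdots(\epsilon-i+1)}, \tag{C.2}
$$

and the denominator is invertible in $R$.

Applying (C.2) in each $s_j$ expresses $F$ as a combination of derivatives of $\Delta^\epsilon$. The coefficients are holomorphic in $a$ and regular at $\epsilon=0$. The analytic local ring is faithfully flat over the algebraic one, so the class of $F$ vanishes near this point.

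**Step 2. The $\mathcal D$-module $M/M_0$ has finite length, and its composition factors occur in $\mathbb C[a,\Delta^{-1}]$.**

Iterating Bernstein's equation gives

$$
b(\epsilon-1)\cdots b(\epsilon-i)\,\Delta^{\epsilon-i}\in M_0\qquad(i\ge1). \tag{C.3}
$$

Only finitely many of the polynomials $b(\epsilon-i)$ vanish at $\epsilon=0$, and the others are invertible in $R$. Hence $\epsilon^KM\subset M_0$ for some $K$.

It follows that $M/M_0$ is a quotient of $M/\epsilon^KM$. The latter is an iterated extension of $K$ copies of $M/\epsilon M=\mathbb C[a,\Delta^{-1}]$, which proves the claim.

**Step 3. No composition factor of $\mathbb C[a,\Delta^{-1}]$ is supported in $W_3$.**

We use a sheaf version of the classical inclusion–exclusion formula for square-free polynomials. For $0\le r\le k/2$, let $Y_r$ be the space of tuples $(x_1,\dots,x_r,G)$, with $G$ monic of degree $k-2r$, such that

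$$
\nu_r(x,G)=\prod_{i=1}^r(w-x_i)^2\,G(w) \tag{C.4}
$$

lies in $W$. Then $Y_r$ is an affine space of dimension $k-1-r$, and $\nu_r$ is finite.

Let $\mathcal P_r$ be the direct summand of $\nu_{r*}\mathbb C$ that is antisymmetric in the $x_i$. Absorbing one factor $(w-x_i)^2$ into $G$ gives maps $Y_{r+1}\to Y_r$ over $W$. The alternating sums of their pullbacks define a complex

$$
0\to j_!\mathbb C\to\mathcal P_0\to\mathcal P_1\to\mathcal P_2\to\cdots . \tag{C.5}
$$

This complex is exact, as we check on stalks. At a polynomial with $\ell$ distinct multiple roots, the stalk of $\mathcal P_r$ consists of the alternating functions of $r$ such roots. For $\ell\geq1$ these form the augmented cochain complex of a simplex, which is exact. For $\ell=0$ only $\mathcal P_0=\mathbb C$ remains, and it agrees with $j_!\mathbb C$.

Consequently $j_!\mathbb C[k-1]$ is an iterated extension of the perverse sheaves $\mathcal P_r[k-1-r]$. By result 3, each of its composition factors has support $\nu_r(Y_r)$ for some $r$. A generic polynomial in $\nu_r(Y_r)$ has $r$ double roots and otherwise simple ones, so this support is not contained in $W_3$. Result 2 gives the claim.

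**Conclusion.** By step 1, the submodule of $M/M_0$ generated by $F$ is supported in $W_3$. If it were nonzero, step 2 would give a composition factor of $\mathbb C[a,\Delta^{-1}]$ supported in $W_3$, contradicting step 3. Hence $F\in M_0$. Collecting the coefficients of the monomials in $\eta_j$ gives (3.10). ∎

## References

[1] S. B. Giddings and S. A. Wolpert, Commun. Math. Phys. **109** (1987) 177; E. D'Hoker and S. B. Giddings, Nucl. Phys. **B291** (1987) 90.

[2] N. Berkovits, Nucl. Phys. **B276** (1986) 650; **B304** (1988) 537.

[3] K. Aoki, E. D'Hoker and D. H. Phong, "Unitarity of closed superstring perturbation theory," Nucl. Phys. **B342** (1990) 149.

[4] J. Greensite and F. R. Klinkhamer, "Superstring amplitudes and contact interactions," Nucl. Phys. **B304** (1988) 108.

[5] M. B. Green and N. Seiberg, "Contact interactions in superstring theory," Nucl. Phys. **B299** (1988) 559.

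[6] Y. Baba, N. Ishibashi and K. Murakami, "Light-cone gauge superstring field theory and dimensional regularization," I and II, arXiv:0906.3577 and arXiv:0912.4811.

[7] N. Ishibashi, "Light-cone gauge superstring field theory in linear dilaton background," arXiv:1605.04666.

[8] N. Ishibashi and K. Murakami, "Multiloop amplitudes of light-cone gauge NSR string field theory in noncritical dimensions," arXiv:1611.06340.

[9] N. Ishibashi and K. Murakami, "Multiloop amplitudes of light-cone gauge superstring field theory: Odd spin structure contributions," arXiv:1712.09049.

[10] N. Ishibashi, "Multiloop amplitudes of light-cone gauge string field theory for type II superstrings," arXiv:1810.03801.

[11] A. Sen and E. Witten, "Filling the gaps with PCO's," arXiv:1504.00609.

[12] Y. Ando, R. Fujii, H. Kunitomo and J. Totsuka-Yoshinaka, "A consistent light-cone-gauge superstring field theory," arXiv:2411.19570.

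[13] T. Erler and H. Matsunaga, "Mapping between Witten and lightcone string field theories," arXiv:2012.09521; T. Erler, "Open string field theory in lightcone gauge," arXiv:2412.05069.

[14] M. Kaku and K. Kikkawa, Phys. Rev. **D10** (1974) 1110 and 1823; T. Kugo and T. Takahashi, "Unoriented open-closed string field theory," arXiv:hep-th/9711100.

[15] S. Mandelstam, "Interacting-string picture of the Neveu–Schwarz–Ramond model," Nucl. Phys. **B69** (1974) 77.

[16] E. Witten, "Superstring perturbation theory revisited," arXiv:1209.5461; "Notes on super Riemann surfaces and their moduli," arXiv:1209.2459.

[17] C. Wang and X. Yin, "On the equivalence between SRS and PCO formulations of superstring perturbation theory," arXiv:2205.01106.

[18] L. Alvarez-Gaumé, C. Gomez, P. Nelson, G. Sierra and C. Vafa, "Fermionic strings in the operator formalism," Nucl. Phys. **B311** (1988) 333.

[19] A. A. Voronov, "A formula for Mumford measure in superstring theory," Funct. Anal. Appl. **22** (1988) 139.

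[20] I. N. Bernstein, "The analytic continuation of generalized functions with respect to a parameter," Funct. Anal. Appl. **6** (1972) 273.

[21] R. Hotta, K. Takeuchi and T. Tanisaki, *D-Modules, Perverse Sheaves, and Representation Theory*, Birkhäuser (2008), chapters 7 and 8.
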